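\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hint}{\mathcal{H}_{\mathrm{int}}}
\newcommand{\Nint}{\mathcal{N}_{\mathrm{int}}}
\newcommand{\Next}{\mathcal{N}_{\mathrm{ext}}}
\newcommand{\trc}{\mathsf{t}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gam}{\boldsymbol{\Gamma}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ang}[1]{\langle #1\rangle}
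\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}

\title[Area, Boundary Length and Twisted Resonances]{Area, Boundary Length and the Number of Resonances on Hyperbolic Surfaces with Unitary Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the resonances of a non-elementary geometrically finite hyperbolic surface of infinite area with a unitary twist. We give upper and lower bounds with explicit geometric constants. The upper constant is strictly smaller than Borthwick's on every such surface, also without a twist. For resonances counted with a holomorphic weight we prove an exact Weyl law, whose constant has the area and the boundary length of the convex core as its two components. For surfaces without cusps we determine the widest cone around the negative real axis that contains only finitely many resonances.
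\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finitely generated non-elementary Fuchsian group such that $X=\Gamma\backslash\h$ has infinite area. Cusps and cone points are allowed. Let $\chi\colon\Gamma\to \mathrm{U}(V)$ be a unitary representation of finite dimension $n$, and let $\Delta_{X,\chi}$ be the Laplacian on the associated bundle $E_\chi$. Doll, Fedosova and Pohl~\cite{DFP} continued the resolvent
\[
R_{X,\chi}(s)=(\Delta_{X,\chi}-s(1-s))^{-1}
\]
meromorphically to $\C$. They proved that the number $N_{X,\chi}(r)$ of its poles, the \emph{resonances}, in the disk $\{|s|<r\}$ is $O(r^2)$.

Our results involve three geometric quantities: the area $A$ of the convex core of $X$, the total length $L$ of its boundary $Y$, and the length $d>0$ of the shortest geodesic arc in the core that meets $Y$ orthogonally at both ends. We set
\[
\alpha\coloneqq\arctan\frac{\pi}{d}\,,\qquad
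\kappa\coloneqq\frac{\alpha-\sin\alpha\cos\alpha}{\sin^2\alpha}\,,
\qquad\text{so that}\quad 0<\kappa<\alpha<\frac\pi2\,.
\]

\medskip

The first theorem bounds the counting function from both sides.

\begin{theorem}\label{thm:count}
We have
\begin{align}
\limsup_{r\to\infty}\ \frac{2}{r^2}\int_1^r\frac{N_{X,\chi}(t)}{t}\dd t&\le\frac{n}{2\pi}\,(A+\kappa L)\,,\label{eq:upper}\\
\liminf_{r\to\infty}\ \frac{1}{\log r}\int_1^r\frac{N_{X,\chi}(t)}{t^3}\dd t&\ge\frac{n}{2\pi}\sqrt{A^2+L^2}\,.\label{eq:lower}
\end{align}
Moreover, for all sufficiently large $r$,
\begin{equation}\label{eq:pointwise}
\frac1{100}\le\frac{2\pi\,N_{X,\chi}(r)}{n\sqrt{A^2+L^2}\;r^2}\le 6\,.
\end{equation}
\end{theorem}

Both means tend to $c$ if $N_{X,\chi}(r)\sim cr^2$. The ratio of the constants in \eqref{eq:upper} and \eqref{eq:lower} is at most $\sqrt{1+\kappa^2}$. This is less than $1.87$, and it tends to $1$ as $d\to\infty$.

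\medskip

The lower bounds come from an exact asymptotic formula. Here and below, sums over $\zeta$ run over the resonances, repeated according to multiplicity.

\begin{theorem}\label{thm:weyl}
As $r\to\infty$,
\begin{equation}\label{eq:weyl1}
\sum_{\Im\zeta>0,\ 1\le|\zeta|\le r}\zeta^{-2}=-\frac{n}{2\pi}\,(A-iL)\log r+o(\log r)\,.
\end{equation}
Let $f$ be holomorphic and $O((1+|s|)^{-3})$ on an open sector that contains $\{s\ne0:\pi/2\le\arg s\le\pi\}$. Then
\begin{equation}\label{eq:weyl2}
\lim_{r\to\infty}\frac1{r^2}\sum_{\Im\zeta>0}f(\zeta/r)=\frac{n}{2\pi}\,(A-iL)\int_0^\infty f(it)\,t\dd t\,,
\end{equation}
where the finitely many terms with $\zeta$ outside the sector are omitted.
\end{theorem}

The third theorem explains the role of $d$. Let $k$ be the sum, over the cusps, of the dimension of the subspace of $V$ fixed by the cusp stabilizer. Thus $k=0$ if $X$ has no cusps.

\begin{theorem}\label{thm:cone}
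\textup{(i)} For $0<d'<d$, the cone $\{\pi|\Im s|\le-d'\Re s\}$ contains $O(r)$ resonances of modulus less than $r$.

\textup{(ii)} If $k=0$, then the cone $\{\pi|\Im s|\le-d\Re s\}$ contains no resonance of modulus greater than some $r_0$, which depends on $X$ but not on $\chi$.

\textup{(iii)} If $k=0$, then there are $c\in\C$ and resonances
\[
\zeta_m=\frac{2\pi i m+\frac12\log m}{d-i\pi}+c+o(1)\,,\qquad m\in\N\,,\ m\to\infty\,.
\]
In particular, \textup{(ii)} fails for every wider cone.
\end{theorem}

We do not prove that $N_{X,\chi}(r)/r^2$ converges. To our knowledge this remains open even for trivial $\chi$; see~\cite{Bor14}. Finite-area surfaces and hyperbolic cylinders suggest the limit $A/2\pi+L/4$ in that case. Theorem~\ref{thm:count} rules this out, together with every formula of the same shape.

\begin{cor}\label{cor:nolocal}
There are no constants $a,b$ such that $N_{X,1}(r)\sim(aA+bL)r^2$ for all non-elementary convex cocompact surfaces $X$ of infinite area.
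\end{cor}

\subsection*{Prior Results}
In finite area and without a twist, the Weyl law $N_{X,1}(r)\sim Ar^2/2\pi$ was proved by M\"uller~\cite{Mu} and Parnovski~\cite{Pa}. In infinite area, without twists or cone points, Guillop\'e--Zworski~\cite{GZ95,GZ97} showed that $N_{X,1}(r)\asymp r^2$.

The closest result to ours is that of Borthwick~\cite{Bor12}, who proved \eqref{eq:upper} in the same setting with $\pi/2$ in place of $\kappa$. His constant is exact in finite area and for hyperbolic cylinders. He also observed that his more general bound is not exact for a funnel that is extended beyond its closed geodesic and given a Dirichlet condition. His lower bound has an unspecified constant and decreases as $L$ grows with $A$ fixed, whereas \eqref{eq:lower} grows linearly in $L$.

With twists and cone points, the bound of~\cite{DFP} was followed by factorization formulas for the scattering determinant~\cite{DFP2} and the Selberg zeta function~\cite{DP}. We know of no earlier counterpart of Theorems~\ref{thm:weyl} and~\ref{thm:cone} for non-elementary surfaces of infinite area.

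\subsection*{Structure}
We cut $X$ along $Y$ and use Dirichlet-to-Neumann operators, as in the gluing formulas of~\cite{BFK,GG}. The cusps are handled with the pseudo-Laplacian of~\cite{CdV}. Estimating a determinant mode by mode and inserting the result into Jensen's formula is the method of Stefanov~\cite{St} and Borthwick~\cite{Bor12}. Sums of holomorphic functions over resonances appear in Sj\"ostrand's local trace formula~\cite{Sj}.

The new ingredient is the functional equation in Proposition~\ref{prop:fe}. For $k=0$ and $\Re s>1$, it shows that $1-s$ is a resonance exactly if
\[
\det\Bigl(1+\frac{\cos\pi s}{\cosh\pi D}\,B(s)\Bigr)=0\,.
\]
Here $D$ is differentiation along $Y$, and $B(s)$ is a sum over the geodesic arcs orthogonal to $Y$, of size about $e^{-d\Re s}$. The competition between $\cos\pi s$ and $B(s)$ produces the cone and the constant $\kappa$. Inside the cone the determinant is negligible, and this leads to Theorem~\ref{thm:weyl}.

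\subsection*{Outline}
Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:geometry} splits the surface into an interior and an exterior, and Section~\ref{sec:model} treats the model spaces. In Section~\ref{sec:det} we construct a determinant that detects the resonances and prove its functional equation. Theorem~\ref{thm:cone} is proved in Section~\ref{sec:cone}, and the other results in Section~\ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Conventions}
We write $s=x+iy$, $\hat s\coloneqq s(1-s)$ and $\ang s\coloneqq(1+|s|^2)^{1/2}$. The gamma function is $\gam$, the trace norm is $\|\cdot\|_1$, and $t_+\coloneqq\max\{t,0\}$. Implied constants may depend on $X$ and $\chi$ unless we say otherwise. Sections of $E_\chi$ are identified with $\chi$-equivariant maps $\h\to V$. From now on we drop the subscripts $X,\chi$.

By \cite[Theorem~1.1]{DFP}, the family $R(s)\colon L^2_{\mathrm{cpt}}\to L^2_{\mathrm{loc}}$ is meromorphic on $\C$ with poles of finite rank. The multiplicity $m(s_0)$ of a resonance is the rank of the residue. Since $\Delta$ is self-adjoint and non-negative, the resonances are symmetric about the real axis, and those with $x>1/2$ lie in $(1/2,1]$.

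\subsection*{Operators}
For trace class operators we have~\cite{SS}
\begin{equation}\label{eq:SS}
|\det(1+T_1+T_2)|\le\det(1+|T_1|)\det(1+|T_2|)\,.
\end{equation}

Let $\cA(s)$ be a meromorphic family of compact perturbations of a fixed invertible operator, with polar parts of finite rank. If it is invertible at one point, then $\cA(s)^{-1}$ is a family of the same kind. We use the following properties of the Gohberg--Sigal index
\[
\ind_{s_0}\cA\coloneqq\frac1{2\pi i}\operatorname{tr}\oint_{s_0}\cA(s)^{-1}\cA'(s)\dd s\,;
\]
see \cite{GS} and \cite[Appendix~C.4]{DZ}. It is additive under products and over the diagonal blocks of a triangular family. It equals $\ord_{s_0}\det\cA$ if $\cA-1$ is of trace class. If $\cA$ is holomorphic at $s_0$, then the index is the dimension of the space of principal parts at $s_0$ of $\cA(s)^{-1}g(s)$, where $g$ runs over the holomorphic germs.

\subsection*{Function Theory}
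Let $T(r,G)$ be the Nevanlinna characteristic of a meromorphic function $G$. We need three classical facts.

\begin{itemize}
\item[(F1)] \cite[Lemma~III]{EF} If $I\subset[0,2\pi]$ has measure at most $\varepsilon\le1/2$ and $r>1$, then
$\int_I\log^+|G(re^{i\theta})|\dd\theta\le C\,T(2r,G)\,\varepsilon\log(1/\varepsilon)$.
\item[(F2)] \cite{AH}, \cite[Section~7.2]{Boas} If $f\not\equiv0$ is bounded and holomorphic in $\{x>0\}$, then there is $a\ge0$ such that $r^{-1}\log|f(re^{i\theta})|\to-a\cos\theta$ as $r\to\infty$, for almost every $\theta\in(-\pi/2,\pi/2)$.
\item[(F3)] \cite[Theorem~4.1.9]{Ho} A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\mathrm{loc}}$.
\end{itemize}

\section{Geometry of the Decomposition}\label{sec:geometry}

\subsection{Ends and Boundary Data}
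We write $X=K\sqcup X_f\sqcup X_c$, where $K$ is compact, $X_f$ is the union of the funnels, and $X_c$ is a union of cusp neighborhoods. The funnels are bounded by $Y$, and $X_c$ is bounded by a union $H$ of closed horocycles. Let $\rho$ be the distance to $K$ and let $t$ be arclength on $Y\cup H$. The metric is $\mathrm d\rho^2+\cosh^2\rho\dd t^2$ on $X_f$ and $\mathrm d\rho^2+e^{-2\rho}\dd t^2$ on $X_c$.

The lifts of $Y$ to $\h$ are the boundary lines of the Nielsen region. They form a locally finite family, no two of them share an endpoint, and their stabilizers are infinite cyclic. The minimal distance between two of them is $d$. It is attained by finitely many $\Gamma$-orbits of pairs, and all other pairs have distance at least $d+\varepsilon_0$ for some $\varepsilon_0>0$. We place $H$ so far out that any two components of the preimage $\Sigma\subset\h$ of $Y\cup H$ have distance at least $d$.

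Let $\cG_c$ be the $k$-dimensional space of parallel sections of $E_\chi$ over $H$. We set
\[
\cG\coloneqq L^2(Y,E_\chi)\oplus\cG_c
\]
and let $\Pi$ be the projection onto $\cG_c$. The operator $D\coloneqq-i\nabla_t$ defines a Sobolev scale $\cG^\sigma$. Let $\Xi$ be the multiset of its eigenvalues on $L^2(Y,E_\chi)$, with orthonormal eigenbasis $(e_\xi)$. Let the $j$-th component of $Y$ have length $\ell_j$ and correspond to $\gamma_j\in\Gamma$. It contributes those $\xi$ for which $e^{i\ell_j\xi}$ is an eigenvalue of $\chi(\gamma_j)$. Hence $\Xi$ is a finite union of arithmetic progressions of total density $nL/2\pi$.

\subsection{The Interior Operator}
The \emph{exterior part} of a section consists of its restriction to $X_f$ and, on $X_c$, of its projection onto the sections that are parallel along the closed horocycles. The remainder is its \emph{interior part}. This splitting is orthogonal for the $L^2$-product and for the Dirichlet form. The exterior part is a sum of functions of $\rho$, its \emph{modes}, indexed by a basis of $\cG$.

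Let $\Hint$ and $\cV$ be the spaces of interior parts of $L^2$- and $H^1$-sections. We equip $\cV$ with the form
\[
\fq(u)\coloneqq\int_K|\nabla u|^2+\int_{X_c}|\nabla u|^2\,,
\]
which we also view as an operator $\cV\to\cV^*$. Let $\trc$ denote restriction to $Y\cup H$ from the side of $K$, followed by the orthogonal projection onto $\cG$. Then $\trc\colon\cV\to\cG^{1/2}$ is bounded and onto. A section is in $H^1$ exactly if its interior part $u$ is in $\cV$ and its exterior part is in $H^1$ with boundary value $\trc u$.

Let $P\ge0$ be the operator on $\Hint$ defined by $\fq$ on $\cV_0\coloneqq\ker\trc$.

\begin{lemma}\label{lem:weylP}
The inclusion $\cV\subset\Hint$ is compact, and $P$ has $\frac{nA}{4\pi}r^2+o(r^2)$ eigenvalues below $r^2$.
\end{lemma}

\begin{proof}
This is the usual bracketing argument; compare~\cite{CdV}. It suffices to treat $K$ and the cusps separately, with Dirichlet or Neumann conditions. We cut $K$ into finitely many simply connected Lipschitz cells that have the cone points among their vertices. On each cell, Weyl's law applies to $n$ copies of the scalar Laplacian.

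In a cusp of area $a$, the frequencies $\eta$ that occur in $\Hint$ are the non-zero elements of $n$ arithmetic progressions with difference $2\pi/a$. On the frequency $\eta$ the Laplacian is conjugate to $-\partial_\rho^2+\frac14+\eta^2e^{2\rho}$. Only $O(r)$ of these operators have spectrum below $r^2$. Bracketing on intervals of length $r^{-1/2}$ shows that each of them has
\[
\frac1\pi\int_0^\infty(r^2-\eta^2e^{2\rho})_+^{1/2}\dd\rho+O(r^{1/2}\log r)
\]
eigenvalues there. The sum over $\eta$ is $\frac{na}{4\pi}r^2+o(r^2)$. The inclusion is compact because the Neumann problems have discrete spectrum.
\end{proof}

\section{Model Calculations}\label{sec:model}

\subsection{Hyperbolic Plane}
The resolvent kernel on $\h$ is $g_s(\dist(w,w'))$, where $2\pi g_s(\rho)$ is the Legendre function $Q_{s-1}(\cosh\rho)$; see \cite[Chapter~4]{Bor16}. By Heine's integral,
\begin{equation}\label{eq:heine}
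g_s(\rho)=\frac1{2\pi}\int_0^\infty(\cosh\rho+\sinh\rho\cosh\tau)^{-s}\dd\tau\,.
\end{equation}
The expression in parentheses is at least $e^\rho$, and its $\rho$-derivatives are at most $\coth\rho$ times the expression itself. Hence, for $\rho\ge d$, $x\ge2$ and $j\in\N_0$,
\begin{equation}\label{eq:gbound}
|\partial_\rho^jg_s(\rho)|\le C_j|s|^jg_x(\rho)\,,\qquad g_x(\rho)\le Ce^{-x\rho}\,.
\end{equation}
For $x>1$, the resolvent $R(s)$ acts on equivariant functions by integration against $g_s$ over $\h$.

\subsection{Model Funnel}
On the mode $e_\xi$, the equation $(\Delta-\hat s)u=0$ reads
\[
-v''-\tanh\rho\;v'+\frac{\xi^2}{\cosh^2\rho}\,v=\hat s\,v\,.
\]
It is solved by
\[
v_\xi(s;\rho)\coloneqq(\cosh\rho)^{-s}\,\mathbf F\Bigl(s+i\xi,\,s-i\xi;\,s+\tfrac12;\,\tfrac{1-\tanh\rho}2\Bigr)\,,
\]
where $\mathbf F$ is the regularized hypergeometric function; see \cite[Section~4]{DFP}. This solution is entire in $s$. For $x>1$ it spans the solutions that are bounded, or square integrable, at infinity. Gauss's formula \cite[15.4.28]{DLMF} gives
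\[
v_\xi(s;0)=\frac{\sqrt\pi}{\gam(\frac{s+1+i\xi}2)\gam(\frac{s+1-i\xi}2)}\,,\qquad
v_\xi'(s;0)=\frac{-2\sqrt\pi}{\gam(\frac{s+i\xi}2)\gam(\frac{s-i\xi}2)}\,.
\]
The first value vanishes only if $x$ is an odd integer, and the second only if $x$ is an even integer. So $v_\xi(s;\cdot)$ never vanishes identically. We set
\[
\nu_\xi(s)\coloneqq-v'_\xi(s;0)/v_\xi(s;0)\,.
\]

\begin{lemma}\label{lem:nu}
\textup{(a)} We have
\[
\frac{\nu_\xi(1-s)}{\nu_\xi(s)}=\cot\frac{\pi(s+i\xi)}2\,\cot\frac{\pi(s-i\xi)}2=\frac{\cosh\pi\xi+\cos\pi s}{\cosh\pi\xi-\cos\pi s}\,.
\]

\textup{(b)} If $|\xi|\ge2\ang s$, then $\nu_\xi(s)=|\xi|\bigl(1+O(\ang s^2/\xi^2)\bigr)$.

\textup{(c)} If $x\ge1/2$, then $|\nu_\xi(s)|\asymp|s^2+\xi^2|^{1/2}$. For fixed $\xi$ we have $\nu_\xi(s)\sim s$ as $s\to\infty$ in this half-plane.

The implied constants are absolute.
\end{lemma}

\begin{proof}
We have $\nu_\xi(s)=2\phi(s+i\xi)\phi(s-i\xi)$ with $\phi(a)\coloneqq\gam(\frac{a+1}2)/\gam(\frac a2)$. Euler's reflection formula gives $\phi(1-a)=\phi(a)\cot(\pi a/2)$, which proves~(a). By Stirling's formula,
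\[
\phi(a)=(a/2)^{1/2}\Bigl(1-\frac1{4a}+O(|a|^{-2})\Bigr)\qquad\text{for $|\arg a|\le2\pi/3$, $|a|\ge1/2$}\,.
\]
Since $\phi$ has no zeros in $\{\Re a\ge1/2\}$, this gives~(c). It also gives~(b), because $(s+i\xi)^{-1}+(s-i\xi)^{-1}=2s/(s^2+\xi^2)$.
\end{proof}

For $\epsilon\in\{0,1\}$ we define the entire functions
\begin{gather*}
Z_\epsilon(s)\coloneqq\prod_j\prod_\pm\prod_{m\ge0}\det\bigl(1-\chi(\gamma_j)^{\pm1}e^{-(s+2m+\epsilon)\ell_j}\bigr)\,,\\
\Theta(s)\coloneqq\prod_{\xi\in\Xi}\Bigl(1-\frac{\cos\pi s}{\cosh\pi\xi}\Bigr)\,.
\end{gather*}
They have order at most $2$, and $|Z_\epsilon(s)|\asymp1$ for $x\ge1$. The zeros of $Z_\epsilon$ are the points $-2m-\epsilon\pm i\xi$ with $m\in\N_0$ and $\xi\in\Xi$. In particular,
\begin{equation}\label{eq:Z1}
\ord_{s_0}Z_1=\sum_{\xi\in\Xi}\ord_{s_0}v_\xi(\,\cdot\,;0)\,.
\end{equation}

\begin{lemma}\label{lem:theta}
We have $Z_1(1-s)Z_0(s)=e^{p(s)}\Theta(s)$, where $p$ is a quadratic polynomial with leading term $\frac{nL}2s^2$.
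\end{lemma}

\begin{proof}
Both $Z_1(1-s)Z_0(s)$ and $\Theta(s)$ have the zeros $2\Z\pm i\xi$, $\xi\in\Xi$, with multiplicities. By Hadamard's theorem the identity holds with a polynomial $p$ of degree at most $2$. Under $s\mapsto s+2$ the function $\Theta$ is invariant, and the left hand side is multiplied by
\[
\prod_j\prod_\pm\frac{\det(1-\chi(\gamma_j)^{\pm1}e^{s\ell_j})}{\det(1-\chi(\gamma_j)^{\mp1}e^{-s\ell_j})}=e^{2nLs}\,.
\]
So $p(s+2)-p(s)-2nLs$ is constant.
\end{proof}

\subsection{Model Cusp}
On the exterior modes in a cusp, the equation reads $-v''+v'=\hat sv$. Its solutions are $e^{(1-s)\rho}$ and $e^{s\rho}$, and the first one is square integrable for $x>1/2$.

We define two diagonal operators $\cG^{1/2}\to\cG^{-1/2}$ by
\begin{align*}
\Next(s)e_\xi&\coloneqq\nu_\xi(s)e_\xi\,,&\Next(s)|_{\cG_c}&\coloneqq s-1\,,\\
M_0(s)e_\xi&\coloneqq2\nu_\xi(s)e_\xi\,,&M_0(s)|_{\cG_c}&\coloneqq2s-1\,.
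\end{align*}
For $x>1$, the first is the Dirichlet-to-Neumann operator of the exterior.

\section{A Determinant for the Resonances}\label{sec:det}

\subsection{Definition and Divisor}
Let $\hat s\notin\spec P$ and $f\in\cG^{1/2}$. There is a unique $\cE(s)f\in\cV$ with $\trc\cE(s)f=f$ such that $(\fq-\hat s)\cE(s)f$ vanishes on $\cV_0$. The equation
\[
(\fq-\hat s)\cE(s)=\trc^*\Nint(s)
\]
defines an operator $\Nint(s)\colon\cG^{1/2}\to\cG^{-1/2}$, which depends only on $\hat s$. We set
\[
M(s)\coloneqq\Nint(s)+\Next(s)\,.
\]
For $x>1$ and $h\in\cG^{-1/2}$, an $H^1$-section $w$ solves $(\Delta-\hat s)w=\trc^*h$ exactly if its interior and exterior parts solve the homogeneous equations and $M(s)\trc w=h$. Therefore $M(s)$ is invertible, and
\begin{equation}\label{eq:Minv}
M(s)^{-1}=\trc R(s)\trc^*\qquad(x>1)\,.
\end{equation}

We use $s=2$, where $\hat s=-2$, as a base point. From the definitions,
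\begin{equation}\label{eq:Nint}
\begin{aligned}
\cE(s)&=\bigl(1+(\hat s+2)(P-\hat s)^{-1}\bigr)\cE(2)\,,\\
\Nint(s)-\Nint(2)&=-(\hat s+2)\,\cE(2)^*\cE(s)\,,
\end{aligned}
\end{equation}
where $\cE(2)^*$ is the adjoint of $\cE(2)\colon\cG^{1/2}\to\Hint$. This operator is Hilbert--Schmidt. Indeed, it is the interior part of $R(2)\trc^*M(2)$. The adjoint $\trc R(2)$ of $R(2)\trc^*$ maps $L^2$ into $\cG^{3/2}$ by elliptic regularity, and the inclusion $\cG^{3/2}\subset\cG^{1/2}$ is Hilbert--Schmidt.

By \eqref{eq:Nint} and Lemma~\ref{lem:nu}(b), $M(s)-M(2)$ is a meromorphic family of trace class operators with poles of finite rank. We can thus define the meromorphic function
\[
G(s)\coloneqq Z_1(s)\det\bigl(M(s)M(2)^{-1}\bigr)\,,\qquad G(2)\ne0\,.
\]

\begin{prop}\label{prop:divisor}
The function $G$ has finite order. For $s_0\ne1/2$,
\[
\ord_{s_0}G=m(s_0)-\dim\ker(P-\hat s_0)\,.
\]
\end{prop}

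We first rephrase the multiplicity. Let $\mathcal D$ be the space of compactly supported $L^2$-sections with only finitely many non-zero exterior modes. Let $\mathcal J$ be the space of principal parts at $s_0$ of $R(s)f(s)$, where $f$ is a polynomial with coefficients in $\mathcal D$.

\begin{lemma}\label{lem:mult}
For $s_0\ne1/2$ we have $\dim\mathcal J=m(s_0)$.
\end{lemma}

\begin{proof}
Near $s_0$ we use $\hat s$ as a coordinate and write the principal part of $R(s)$ as $\sum_{j\ge1}R_j(\hat s-\hat s_0)^{-j}$. The resolvent equations give $R_{j+1}=(\Delta-\hat s_0)R_j$, and also $R_{j+1}=R_j(\Delta-\hat s_0)$ on $C_c^\infty$. Hence $\ran R_j\subset\ran R_1$, and $\Delta-\hat s_0$ acts nilpotently on $\ran R_1$.

The residue of $R(s)$ in the variable $s$ is $\sum c_jR_j$ with $c_1\ne0$. It therefore has the same rank as $R_1$. An element of $\mathcal J$ is determined by its coefficient of $(\hat s-\hat s_0)^{-1}$, since the other coefficients arise by applying powers of $\Delta-\hat s_0$. This coefficient lies in $\ran R_1$. All of $\ran R_1$ occurs, because $\mathcal D$ is dense and $R_1$ has finite rank.
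\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:divisor}]
For each exterior mode $\iota$ we choose a solution $w_\iota(s;\rho)$ of the radial equation. In a cusp we take $e^{(1-s)\rho}$. In a funnel we take $v_\xi(s;\rho)/v_\xi(s;0)$, except for the finitely many $\xi$ with $v_\xi(s_0;0)=0$, where we take $v_\xi(s;\rho)$. These solutions are holomorphic near $s_0$, and none of them vanishes identically at $s_0$.

Let $a(s)$ and $b(s)$ be the diagonal operators with entries $w_\iota(s;0)$ and $-w_\iota'(s;0)$. Then $b=\Next a$, and $\ind_{s_0}a=\ord_{s_0}Z_1$ by \eqref{eq:Z1}. Consider
\begin{gather*}
\cA(s)\colon\cV\oplus\cG^{1/2}\to\cV^*\oplus\cG^{1/2}\,,\\
\cA(s)(u,c)\coloneqq\bigl((\fq-\hat s)u+\trc^*b(s)c\,,\ \trc u-a(s)c\bigr)\,.
\end{gather*}
This family is meromorphic on $\C$ and holomorphic at $s_0$. It is a compact perturbation of the operator obtained for $s=2$, $a=1$ and $b=\Next(2)$, which is invertible by coercivity.

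We substitute $u=u_0+\cE(s)(f+a(s)c)$ with $u_0\in\cV_0$ and $f\in\cG^{1/2}$. This change of variables is unipotent, so it has index zero. If we split $\cV^*$ by restriction to $\cV_0$ and to $\cE(2)\cG^{1/2}$, then $\cA(s)$ becomes block triangular with diagonal entries $P-\hat s$, $1$ and $M(s)a(s)$. Hence $\cA(s)$ is invertible for $x>1$, and
\[
\ind_{s_0}\cA=\dim\ker(P-\hat s_0)+\ord_{s_0}G\,.
\]

We now show that $\ind_{s_0}\cA=\dim\mathcal J$. For $f\in\mathcal D$, let $\varphi_\iota(s;\rho)$ be the solution of the radial equation with right hand side $f_\iota$ that vanishes for large $\rho$. It is entire in $s$, and it is zero for all but finitely many $\iota$. For $x>1$, the section $R(s)f$ has interior part $u$ and exterior modes $\varphi_\iota+c_\iota w_\iota$, where
\[
(u,c)=\cA(s)^{-1}\bigl(f_{\mathrm{int}}+\trc^*\varphi'(s;0)\,,\ \varphi(s;0)\bigr)\,.
\]
These identities persist under meromorphic continuation. The map $(u,c)\mapsto(u,(c_\iota w_\iota)_\iota)$ is injective on principal parts at $s_0$. So $\mathcal J$ is identified with a space of principal parts of germs $\cA(s)^{-1}g(s)$ with $g$ holomorphic.

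Every such principal part occurs. As $\trc$ is onto, we may subtract a germ $\cA(s)(\tilde u(s),0)$ with $\tilde u$ holomorphic and assume that $g=(g_1,0)$. The principal part depends continuously on finitely many Taylor coefficients of $g_1$ and lies in a space of finite dimension. Since $\mathcal D\cap\Hint$ is dense in $\cV^*$, it is attained by a polynomial $g_1$ with coefficients in $\mathcal D\cap\Hint$. With Lemma~\ref{lem:mult}, the formula for $\ord_{s_0}G$ follows.

It remains to bound the order. Around each zero $\omega$ of $Z_1$ and each $\omega$ with $\hat\omega\in\spec P$ we remove the disk of radius $\ang\omega^{-3}$. There are $O(r^2)$ centers of modulus less than $r$, so the radii have a finite sum. Outside these disks, \eqref{eq:Nint} and Lemma~\ref{lem:nu} give $\|M(s)-M(2)\|_1=O(\ang s^C)$ for some $C$. Thus $\log|G|$ is polynomially bounded above on a circle with radius in $[r,r+1]$, for every large $r$. Since $G$ has $O(r^2)$ poles of modulus less than $r$, the increasing function $T(r,G)$ is polynomially bounded.
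\end{proof}

\subsection{The Functional Equation}
For $x>1$ we define an operator $\cK(s)$ on $\cG$ by
\begin{equation}\label{eq:K}
\ang{\cK(s)f,h}\coloneqq\sum_{(\Sigma_1,\Sigma_2)}\int_{\Sigma_1}\int_{\Sigma_2}g_s(\dist(w,w'))\,\ang{f(w'),h(w)}_V\dd w'\dd w\,.
\end{equation}
The sum runs over the $\Gamma$-orbits of ordered pairs of distinct components of $\Sigma$. We set $B(s)\coloneqq M_0(s)\cK(s)$.

\begin{lemma}\label{lem:B}
For $x>1$, the operator $B(s)$ is smoothing and holomorphic in $s$, and $M(s)^{-1}=M_0(s)^{-1}(1+B(s))$. For $x\ge2$,
\[
\|B(s)\|_1\le C|s|^4e^{-dx}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Minv}, $M(s)^{-1}f$ is obtained by integrating $f$ against $g_s$ over $\Sigma$, restricting to $\Sigma$ and projecting onto $\cG$. The length of $\Sigma$ inside a ball of radius $\rho$ is $O(e^\rho)$, so these integrals converge absolutely.

We first take only the component through the point of evaluation. On a geodesic, the potential of the density $e^{i\xi t}$ is a bounded solution off the geodesic, whose normal derivative jumps by $-e^{i\xi t}$. It therefore equals $-e^{i\xi t}v_\xi(s;|\rho|)/2v'_\xi(s;0)$, and its restriction is $e^{i\xi t}/2\nu_\xi(s)$. On a horocycle, the potential of the density $1$ is $e^{(1-s)\rho}/(2s-1)$ inside the horoball and $e^{s\rho}/(2s-1)$ outside. So this component contributes $M_0(s)^{-1}$. A pair of distinct components has trivial stabilizer, and hence the other components contribute $\cK(s)$.

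In \eqref{eq:K} we have $\dist(w,w')\ge d$. In this range the derivatives of the distance along $\Sigma$ are bounded. By \eqref{eq:gbound}, the kernel of $\cK(s)$ is smooth, and its derivatives of order $j$ are $O(|s|^je^{-dx})$ for $x\ge2$. Hence $\|\ang D^3\cK(s)\|=O(|s|^3e^{-dx})$. The estimate follows because $\|M_0(s)\ang D^{-1}\|=O(|s|)$ and $\ang D^{-2}$ is of trace class.
\end{proof}

Let $\sS$ be the operator $(\cosh\pi D)^{-1}$ on $L^2(Y,E_\chi)$, extended by zero on $\cG_c$. For $x>1$ and $z\in\C$ we set
\[
\cF(s,z)\coloneqq\det\bigl(1-\Pi+(z\sS-\Pi)B(s)\bigr)\,,\qquad F(s)\coloneqq\cF(s,\cos\pi s)\,.
\]

\begin{prop}\label{prop:fe}
In $\{x>1\}$ the function $G$ has neither zeros nor poles, and
\begin{equation}\label{eq:fe}
G(1-s)=\frac{e^{p(s)}\,G(s)}{Z_0(s)Z_1(s)}\,F(s)\,.
\end{equation}
In particular, $m(1-s)=\ord_sF$ for $x>1$. As $s\to\infty$ with $x\ge|s|^{1/2}$,
\begin{equation}\label{eq:asym}
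\begin{aligned}
\log|G(s)|&=O(|s|\log|s|)\,,\\
\log|G(1-s)|&=\tfrac{nL}2\Re(s^2)+\log|F(s)|+O(|s|\log|s|)\,.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:Minv}. Since $\Nint(1-s)=\Nint(s)$, we have
\[
M(1-s)-M(s)=\tfrac12\bigl(M_0(1-s)-M_0(s)\bigr)\,.
\]
With $z=\cos\pi s$, Lemma~\ref{lem:nu}(a) gives
\[
\tfrac12\bigl(M_0(1-s)M_0(s)^{-1}-1\bigr)=(1-z\sS)^{-1}(z\sS-\Pi)\,.
\]
Using Lemma~\ref{lem:B}, we obtain
\begin{align*}
M(1-s)M(s)^{-1}&=1+(1-z\sS)^{-1}(z\sS-\Pi)(1+B(s))\\
&=(1-z\sS)^{-1}\bigl(1-\Pi+(z\sS-\Pi)B(s)\bigr)\,.
\end{align*}
The determinant of this operator is $F(s)/\Theta(s)$. (As $B(s)$ is smoothing, it does not matter in which space $\cG^\sigma$ we compute it.) Lemma~\ref{lem:theta} now yields \eqref{eq:fe}. The formula for $m(1-s)$ follows from Proposition~\ref{prop:divisor}, because $\hat s\notin[0,\infty)$.

By Lemma~\ref{lem:B},
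\[
G(s)=Z_1(s)\det\bigl(M_0(s)M_0(2)^{-1}\bigr)\,\frac{\det(1+B(2))}{\det(1+B(s))}\,.
\]
For $x\ge|s|^{1/2}$ we have $\|B(s)\|_1\to0$. Fix a large constant $C_0$. By Lemma~\ref{lem:nu}, each of the $O(|s|)$ modes with $|\xi|\le C_0|s|$ contributes $O(\log|s|)$ to $\log|\det(M_0(s)M_0(2)^{-1})|$. The same holds for the $k$ cusp modes, and every other mode contributes $O(|s|^2/\xi^2)$. This proves the first line of \eqref{eq:asym}. The second follows from \eqref{eq:fe}.
\end{proof}

\section{Resonances near the Negative Real Axis}\label{sec:cone}

\subsection{The General Case}
For $d'>0$ let $\mathcal C_{d'}\coloneqq\{s:x\ge2,\ \pi|y|\le d'x\}$.

\begin{prop}\label{prop:F}
For $x\ge2$ we have
\begin{equation}\label{eq:Fupper}
\log|F(s)|\le\frac{nL}{2\pi^2}\,(\pi|y|-dx)_+^2+O(|s|\log|s|)\,.
\end{equation}
If $0<d'<d$, then $F$ has $O(r)$ zeros in $\mathcal C_{d'}\cap\{|s|<r\}$, and
\begin{equation}\label{eq:FL1}
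\int_{\mathcal C_{d'}\cap\{r\le|s|\le2r\}}\bigl|\log|F(s)|\bigr|\dd x\dd y=O(r^3)\,.
\end{equation}
\end{prop}

The singular values of $\sS B(s)$ are bounded by those of $\|B(s)\|\sS$, and $\Pi$ has rank $k$. So \eqref{eq:SS} gives
\begin{equation}\label{eq:Fbasic}
|\cF(s,z)|\le(2+\|B(s)\|)^k\prod_{\xi\in\Xi}\Bigl(1+\frac{|z|\,\|B(s)\|}{\cosh\pi\xi}\Bigr)\,.
\end{equation}
We also need a lower bound. If $k=0$, then $F(s)\to1$ in $\mathcal C_{d'}$. The following lemma covers the case of cusps as well.

\begin{lemma}\label{lem:ray}
For almost every $\theta\in(0,\arctan(d/\pi))$ there is $C>0$ such that $|F(2+re^{i\theta})|\ge e^{-Cr}$ for all large $r$.
\end{lemma}

\begin{proof}
We expand $\cF(s,z)=\sum_{j\ge0}\cF_j(s)z^j$. By \eqref{eq:Fbasic}, Lemma~\ref{lem:B} and Cauchy's estimate on the circle $|z|=|s|^{-4}e^{dx}$,
\begin{equation}\label{eq:Fj}
|\cF_j(s)|\le C|s|^{4k}\bigl(|s|^4e^{-dx}\bigr)^j\qquad(x\ge2)\,,
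\end{equation}
with $C$ independent of $j$. The set $J$ of those $j$ with $\cF_j\not\equiv0$ is not empty, because $F\not\equiv0$ by \eqref{eq:fe}.

For $j\in J$ we apply (F2) to $s^{-4(k+j)}e^{jds}\cF_j(s)$ on $\{x>2\}$. This gives numbers $a_j\ge jd$ such that, for almost every $\theta\in(0,\pi/2)$ and $s=2+re^{i\theta}$,
\[
\lim_{r\to\infty}r^{-1}\log|\cF_j(s)\cos^j(\pi s)|=b_j(\theta)\coloneqq j\pi\sin\theta-a_j\cos\theta\,.
\]
Outside a countable set of angles, the numbers $b_j(\theta)$ are pairwise distinct. Suppose also that $\varepsilon\coloneqq d\cos\theta-\pi\sin\theta>0$. Then $b_j(\theta)\le-j\varepsilon$, so there is a unique largest $b_j(\theta)$. By \eqref{eq:Fj}, the terms with $j>j_0$ sum to $O(e^{-j_0\varepsilon r/2})$ for every large $j_0$. Hence a single term dominates the series for $F(s)$ along the ray.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
By Lemma~\ref{lem:B}, we have $2|\cos\pi s|\,\|B(s)\|\le e^\beta$ with $\beta=\pi|y|-dx+O(\log|s|)$. Since $\log(1+e^t)\le t_++e^{-|t|}$ and $\Xi$ has density $nL/2\pi$,
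\[
\sum_{\xi\in\Xi}\log\bigl(1+e^{\beta-\pi|\xi|}\bigr)\le\frac{nL}{2\pi}\cdot\frac{\beta_+^2}{\pi}+O(1+\beta_+)\,.
\]
With \eqref{eq:Fbasic}, this proves \eqref{eq:Fupper}.

Now let $d'<d''<d$. By \eqref{eq:Fbasic}, $F$ is bounded on $\mathcal C_{d''}$. For large $r$, the subharmonic functions $r^{-1}\log|F(rs)|$ are thus uniformly bounded above on
\[
U\coloneqq\{1/4<|s|<4,\ \pi|y|<d''x\}\,.
\]
By Lemma~\ref{lem:ray}, they are bounded below at points that converge to some $e^{i\theta}\in U$. By (F3), they are bounded in $L^1_{\mathrm{loc}}(U)$, which is \eqref{eq:FL1}. Their Laplacians are then locally bounded measures. So $F$ has $O(r)$ zeros in $\mathcal C_{d'}\cap\{r\le|s|\le2r\}$, and we sum over dyadic $r$.
\end{proof}

\subsection{The Case $k=0$}
Here $\Pi=0$, only pairs of geodesics occur in \eqref{eq:K}, and
\[
F(s)=\det\bigl(1+\cos(\pi s)\,\widetilde B(s)\bigr)\,,\qquad\widetilde B(s)\coloneqq\sS^{1/2}B(s)\sS^{1/2}\,.
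\]

\begin{lemma}\label{lem:laplace}
Let $k=0$ and $\theta_0<\pi/2$, and suppose that $x\ge2$ and $|\arg s|\le\theta_0$. Then $\|\widetilde B(s)\|\le C|s|^{-1/2}e^{-dx}$ with $C$ independent of $\chi$. As $s\to\infty$, the operator $s^{1/2}e^{ds}\widetilde B(s)$ converges in trace norm to a non-zero self-adjoint operator $B_\infty$.
\end{lemma}

\begin{proof}
Take two geodesics at distance $d$, parametrized by arclength from the feet $w_o,w_o'$ of their common perpendicular. For suitable orientations,
\[
\cosh\dist(w,w')=\cosh d\cosh t\cosh t'-\sinh t\sinh t'\,.
\]
By \eqref{eq:heine}, their contribution to \eqref{eq:K} is a Laplace integral in $(t,t',\tau)\in\R^3$. Its phase is real, grows linearly, and has a unique minimum at the origin, which is non-degenerate and has value $d$. By \eqref{eq:gbound}, all pairs at a larger distance together contribute $O(e^{-(d+\varepsilon_0)x})$. Laplace's method therefore gives, for continuous sections $f$ and $h$,
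\begin{align}
|\ang{\cK(s)f,h}|&\le C|s|^{-3/2}e^{-dx}\sup|f|\sup|h|\,,\label{eq:Kbound}\\
s^{3/2}e^{ds}\ang{\cK(s)f,h}&\to c_d\,\mathsf J(f,h)\,,\qquad\mathsf J(f,h)\coloneqq\sum_o\ang{f(w_o'),h(w_o)}_V\,.\label{eq:Klimit}
\end{align}
Here $c_d>0$, the constant $C$ is independent of $\chi$, and $o$ runs over the orbits of ordered pairs at distance $d$.

On each component of $Y$ the bundle is an orthogonal sum of $n$ flat line bundles. Applying the Cauchy--Schwarz inequality in each of them, we find
\[
\sup|\sS^{1/2}f|\le C\|f\|\,,\qquad\sup|M_0(s)^*\sS^{1/2}h|\le C|s|\,\|h\|\,,
\]
with $C$ independent of $\chi$. With \eqref{eq:Kbound}, this proves the norm bound.

By \eqref{eq:Klimit} and Lemma~\ref{lem:nu}(c), the entry $\ang{s^{1/2}e^{ds}\widetilde B(s)e_\xi,e_{\xi'}}$ tends to $2c_d\,\mathsf J(\sS^{1/2}e_\xi,\sS^{1/2}e_{\xi'})$. By \eqref{eq:Kbound}, it is dominated by the summable quantity $C\ang{\xi'}e^{-\pi(|\xi|+|\xi'|)/2}$. This gives convergence in trace norm.

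Reversing the pairs shows that $\mathsf J$ is Hermitian. A common perpendicular is determined by its first foot, so the points $w_o$ have distinct images in $Y$. Hence $\mathsf J\ne0$. Since the $e_\xi$ span a dense subspace of the continuous sections, $B_\infty\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By Proposition~\ref{prop:fe}, the resonances with negative real part are the points $1-s$ with $x>1$ and $F(s)=0$, with the same multiplicities. So (i) follows from Proposition~\ref{prop:F}.

Let $k=0$. On $\mathcal C_d$, Lemma~\ref{lem:laplace} gives $\|\cos(\pi s)\widetilde B(s)\|\le C|s|^{-1/2}$ with $C$ independent of $\chi$. Thus $F(s)\ne0$ if $s\in\mathcal C_d$ and $|s|>C^2$. This proves (ii).

For (iii) we set $s_m\coloneqq(2\pi im-\frac12\log m)/(d+i\pi)$. Then $\arg s_m\to\arctan(d/\pi)$ and $e^{-(d+i\pi)s_m}=m^{1/2}$. Along $s=s_m+w$ we have $\cos\pi s\sim\frac12e^{-i\pi s}$. By Lemma~\ref{lem:laplace}, there is $c_1\ne0$ such that
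\[
F(s_m+w)\to\det\bigl(1+c_1e^{-(d+i\pi)w}B_\infty\bigr)\,,
\]
locally uniformly in $w\in\C$. The limit does not vanish identically. It has a zero $w_0$, because $B_\infty$ has a non-zero eigenvalue. By Hurwitz's theorem there are resonances $1-s_m-w_0+o(1)$. Their complex conjugates have the stated form.
\end{proof}

\section{Resonance Counting}\label{sec:count}

Let $N_P(r)$ be the number of $s$ with $|s|<r$ and $\hat s\in\spec P$, counted with multiplicity. By Lemma~\ref{lem:weylP}, $N_P(r)\sim\frac{nA}{2\pi}r^2$.

\subsection{The Upper Bound}

\begin{prop}\label{prop:growth}
We have $T(r,G)=O(r^2)$ and
\[
\int_0^{2\pi}\log|G(re^{i\theta})|\dd\theta\le\frac{n\kappa L}2\,r^2+o(r^2)\,.
\]
\end{prop}

\begin{proof}
We set $h(\theta)\coloneqq0$ if $\cos\theta\ge0$, and otherwise
\[
h(\theta)\coloneqq\frac{nL}2\cos2\theta+\frac{nL}{2\pi^2}\bigl(\pi|\sin\theta|-d\,|\cos\theta|\bigr)_+^2\,.
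\]
Let $I_r$ be the set of angles with $|\cos\theta|\le2r^{-1/2}$. By \eqref{eq:asym} and \eqref{eq:Fupper},
\[
\log|G(re^{i\theta})|\le h(\theta)r^2+O(r\log r)\qquad(\theta\notin I_r)\,.
\]
By (F1), the integral of $\log^+|G(re^{i\theta})|$ over $I_r$ is $O(r^{-1/3}T(2r,G))$. Since $G$ has $O(r^2)$ poles of modulus less than $r$,
\[
T(r,G)\le Cr^2+Cr^{-1/3}\,T(2r,G)\,.
\]
As $G$ has finite order, finitely many iterations of this inequality give $T(r,G)=O(r^2)$. So $I_r$ contributes at most $o(r^2)$.

It remains to integrate $h$. The term with $\cos2\theta$ has integral zero over the left half circle. If $\beta$ denotes the angle to the imaginary axis, then
\[
\pi|\sin\theta|-d\,|\cos\theta|=\pi\,\frac{\sin(\alpha-\beta)}{\sin\alpha}\,.
\]
Hence
\[
\int_0^{2\pi}h(\theta)\dd\theta=\frac{nL}{\sin^2\alpha}\int_0^\alpha\sin^2(\alpha-\beta)\dd\beta=\frac{n\kappa L}2\,.\qedhere
\]
\end{proof}

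By Proposition~\ref{prop:divisor} and Jensen's formula,
\[
\int_1^r\frac{N(t)-N_P(t)}t\dd t=\frac1{2\pi}\int_0^{2\pi}\log|G(re^{i\theta})|\dd\theta+O(\log r)\,.
\]
With Proposition~\ref{prop:growth}, this proves \eqref{eq:upper}. In particular, $N(r)=O(r^2)$.

\subsection{Holomorphic Weights}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
We treat both formulas together. For \eqref{eq:weyl1} we set $\Phi(s)\coloneqq s^{-2}$ and $\omega(t)\coloneqq t^{-2}$. For \eqref{eq:weyl2} we set $\Phi(s)\coloneqq f(s/r)$ and $\omega(t)\coloneqq\ang{t/r}^{-3}$.

We choose $\psi\in C_c^\infty((0,\pi))$ that equals $1$ near $[\pi/2,\pi/2+\alpha]$ and is supported in the angles of the sector on which $\Phi$ is holomorphic. We also choose a smooth function $\eta_0$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For $r_1\ge2$ let
\[
\eta(t)\coloneqq\eta_0(t)-\eta_0(t/r_1)\,,\qquad\varphi(s)\coloneqq\Phi(s)\,\psi(\arg s)\,\eta(|s|)\,.
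\]
Let $\Delta_0$ be the Euclidean Laplacian $\partial_x^2+\partial_y^2$. Then
\begin{equation}\label{eq:PL}
\sum_{s\in\C}\varphi(s)\ord_sG=\frac1{2\pi}\int_\C\log|G|\;\Delta_0\varphi\dd x\dd y\,.
\end{equation}

We compare $\log|G|$ with the function $u_0$ that equals $\frac{nL}2\Re(s^2)$ for $x<0$ and vanishes for $x\ge0$. Cauchy's estimates give $|\Delta_0\varphi(s)|\le C|s|^{-2}\omega(|s|)$. Since $\Phi$ is holomorphic, $\Delta_0\varphi$ is supported in the annuli $\{1\le|s|\le2\}$ and $\{r_1\le|s|\le2r_1\}$ and in the two closed sectors where $\arg s\in\operatorname{supp}\psi'$.

Over a whole annulus $\{t\le|s|\le2t\}$, the integral of $\bigl|\log|G|-u_0\bigr|$ is $O(t^4)$, because $T(t,G)=O(t^2)$. Of the two sectors, one lies in the open right half-plane. On the other, $1-s\in\mathcal C_{d'}$ for some $d'<d$ and all large $|s|$. By \eqref{eq:asym} and \eqref{eq:FL1}, the integral over the part of the annulus in these sectors is $O(t^3\log(2t))$. So replacing $\log|G|$ by $u_0$ in \eqref{eq:PL} causes an error $O(e)$, where
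\[
e\coloneqq\omega(1)+r_1^2\,\omega(r_1)+\int_1^{2r_1}\omega(t)\log(2t)\dd t\,.
\]

On the positive imaginary axis we have $\partial_xu_0=0$ from the left, and $\partial_x\varphi(it)=-i\eta(t)\,\partial_t[\Phi(it)]$. Green's formula on the left half-plane and an integration by parts yield
\begin{align*}
\int_\C u_0\,\Delta_0\varphi\dd x\dd y&=\frac{inL}2\int_0^\infty t^2\eta(t)\,\partial_t[\Phi(it)]\dd t\\
&=-inL\int_0^\infty\Phi(it)\eta(t)\,t\dd t+O(e)\,.
\end{align*}
By Proposition~\ref{prop:divisor}, it follows that
\begin{equation}\label{eq:master}
\sum_\zeta\varphi(\zeta)=\sum_{\hat s\in\spec P}\varphi(s)-\frac{inL}{2\pi}\int_0^\infty\Phi(it)\eta(t)\,t\dd t+O(e)\,.
\end{equation}
The sum on the right runs over points $s=\frac12+it_j$ with $t_j>0$. By Lemma~\ref{lem:weylP}, $\#\{t_j\le t\}\sim\frac{nA}{4\pi}t^2$.

For \eqref{eq:weyl1} we take $r_1=r$, so that $e=O(1)$. By partial summation, the right hand side of \eqref{eq:master} is $-\frac n{2\pi}(A-iL)\log r+o(\log r)$. For \eqref{eq:weyl2} we let $r_1\to\infty$, which gives $e=O(r\log r)$. The right hand side of \eqref{eq:master} is then
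\[
\frac n{2\pi}(A-iL)\,r^2\int_0^\infty f(it)\,t\dd t+o(r^2)\,.
\]

Finally we remove the cutoffs on the left. By Theorem~\ref{thm:cone}(i), only $O(t)$ resonances with $|\zeta|<t$ and $\Im\zeta>0$ satisfy $\psi(\arg\zeta)\ne1$. They contribute $O(1)$ to \eqref{eq:weyl1} and $O(r)$ to the sum in \eqref{eq:weyl2}. Since $N(t)=O(t^2)$, the radial cutoff changes either sum by $O(1)$.
\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We have already shown \eqref{eq:upper}. Let $S\coloneqq\frac n{2\pi}\sqrt{A^2+L^2}$. By the symmetry of the resonances and \eqref{eq:weyl1},
\[
2\int_1^r\frac{N(t)}{t^3}\dd t+O(1)=\sum_{1\le|\zeta|\le r}|\zeta|^{-2}\ge(2S+o(1))\log r\,.
\]
This is \eqref{eq:lower}.

Since $N$ is increasing, $N(r)\le2\int_r^{\sqrt e\,r}N(t)\,t^{-1}\dd t$. Moreover $A+\kappa L\le(1+\pi^2/4)^{1/2}\sqrt{A^2+L^2}$ and $e\,(1+\pi^2/4)^{1/2}<5.1$. So \eqref{eq:upper} gives
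\begin{equation}\label{eq:51}
N(r)\le5.1\,Sr^2\qquad\text{for large $r$}\,.
\end{equation}

For the lower bound in \eqref{eq:pointwise} we apply \eqref{eq:weyl2} to $f(s)=\exp(e^{i\pi/4}s)$. Here $|\int_0^\infty f(it)\,t\dd t|=1$. A resonance with $\Im\zeta>0$ has $\Re\zeta\le1/2$, and hence $|f(\zeta/r)|\le e^{(1-|\zeta|)/\varrho}$ with $\varrho\coloneqq\sqrt2\,r$. Adding the conjugate resonances, we obtain
\[
\int_0^\infty e^{-u}N(\varrho u)\dd u=\sum_\zeta e^{-|\zeta|/\varrho}\ge(S+o(1))\varrho^2\,.
\]
By \eqref{eq:51}, the range $u\ge7$ contributes at most $5.1\cdot65e^{-7}S\varrho^2<0.31\,S\varrho^2$. The range $u\le7$ contributes at most $N(7\varrho)$. Thus, for large $\varrho$,
\[
N(7\varrho)\ge0.68\,S\varrho^2>\frac{S}{100}\,(7\varrho)^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolocal}]
Suppose that such $a$ and $b$ exist. We attach funnels to the pair of pants whose three boundary geodesics have length $\ell$. Then $A=2\pi$ and $L=3\ell$, and Theorem~\ref{thm:count} gives
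\[
\sqrt{A^2+L^2}\le2\pi(aA+bL)\le A+\kappa L\,.
\]
Letting $\ell\to0$ shows that $2\pi a=1$. It follows that $0<2\pi b\le\kappa$ for every $\ell$. By the collar lemma, $d\to\infty$ as $\ell\to0$. Hence $\kappa\to0$, which is a contradiction.
\end{proof}

\end{document}
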